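\documentclass{amsart}
\usepackage{amssymb,amsmath,mathtools,mathrsfs,enumerate}
\usepackage[colorlinks,linkcolor={blue},citecolor={blue}]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\renewcommand{\O}{\Omega}
\newcommand{\p}{\mathbb{P}}
\newcommand{\g}{\gamma}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\embed}{\hookrightarrow}
\newcommand{\wh}{\widehat}
\newcommand{\Hs}{\mathbb{H}}
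\newcommand{\Bs}{\mathbb{B}}
\newcommand{\LL}{\mathcal{P}_\theta}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}

\begin{document}

\title[Global smooth solutions by transport noise: a short proof]{A short proof of global smoothness by transport noise for 3D Navier-Stokes equations with small hyperviscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Agresti proved that, for every $\g>1$, a suitable transport noise makes smooth solutions of the 3D Navier-Stokes equations with hyperviscosity $(-\Delta)^\g$ global in time with high probability. His argument combines a scaling limit with stochastic maximal $L^p$-regularity.

We prove the same theorem, for the same data and with the same regularity, by a contraction argument on the half-line that uses neither tool. The starting point is that the It\^o-Stratonovich corrector is already coercive before any limit is taken. The proof applies to all finitely supported, radially symmetric coefficients and gives an explicit bound for the probability of blow-up.
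\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We consider the hyperviscous Navier-Stokes equations (HNSEs below) with transport noise on $\T^3=\R^3/\Z^3$:
\begin{equation}
\label{eq:HNS}
\left\{
\begin{aligned}
&\partial_t u+(u\cdot\nabla)u+(-\Delta)^\g u=-\nabla P\\
&\qquad\qquad+\sqrt{\frac{3\mu}{2}}\sum_{k\in\Z^3_0}\sum_{\alpha\in\{1,2\}}\big[-\nabla\widetilde P_{k,\alpha}+\theta_k(\sigma_{k,\alpha}\cdot\nabla)u\big]\circ\dot W^{k,\alpha},\\
&\nabla\cdot u=0,\qquad u(0,\cdot)=u_0.
\end{aligned}
\right.
\end{equation}
The unknowns are the velocity $u$ and the pressures $P$ and $\widetilde P_{k,\alpha}$. We write $\Z^3_0=\Z^3\setminus\{0\}$, and $(-\Delta)^\g$ is the Fourier multiplier with symbol $|k|^{2\g}$. The noise has intensity $\mu$ and coefficients $\theta=(\theta_k)_{k\in\Z^3_0}$. The vector fields $\sigma_{k,\alpha}$ and the Brownian motions $W^{k,\alpha}$ are specified in Subsection \ref{ss:noise}.

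In the absence of noise, the energy balance excludes blow-up if $\g\geq\frac54$, by a theorem of J.-L.\ Lions \cite{Lions}. For smaller $\g$ the energy is supercritical, and transport noise does not change its balance. Nevertheless, the following holds.

\begin{theorem}[Agresti \cite{A24} -- Informal statement]
\label{t:intro}
Let $\g>1$, $\varepsilon\in(0,1)$ and $N\geq1$. One can choose $\mu$ and $\theta$ so that, for each divergence-free $u_0$ with $\|u_0\|_{H^1}\leq N$, the unique smooth solution to \eqref{eq:HNS} is global with probability greater than $1-\varepsilon$.
\end{theorem}

The precise result is \cite[Theorem 2.2]{A24}. It allows data in subcritical Besov spaces and describes the regularity of the solution up to the initial time. Our aim is to give a short and self-contained proof of the whole statement, see Theorem \ref{t:main} below.

\subsection{Earlier work on regularization by transport noise}
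\label{ss:related}
Galeati \cite{G20} found that transport noise turns into an additional viscosity in the scaling limit where $\|\theta\|_{\ell^2}=1$ and $\|\theta\|_{\ell^\infty}\to0$. Flandoli and Luo \cite{FL21} used this limit to prevent blow-up in the 3D vorticity equation with transport noise, and further models were treated in \cite{FGL21}. Flandoli, Galeati and Luo \cite{FGL24} made the limit quantitative by means of the mild formulation. Luo \cite{Luo} extended their method to noise containing the Helmholtz projection, after proving a rate of convergence for the It\^o-Stratonovich corrector. In these works the energy balance supplies the bounds that are uniform in $\theta$.

For \eqref{eq:HNS} such bounds are too weak. The insight of \cite{A24} is that for $\g>1$ the noise is of lower order uniformly in $\theta$, so that high integrability in time gives subcritical bounds. This approach was adapted to pseudo-transport noise by Jiao and Romito \cite{JR26}, and to Lie-transport noise with logarithmic hyperviscosity by Agresti, Butori and Luongo \cite{ABL26}. The harder case $\g=1$ was recently settled by Agresti \cite{A26} with homogenization techniques. All of these proofs go through a scaling limit.

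\subsection{Novelties and strategy -- A contraction in place of the scaling limit}
\label{ss:strategy}
The proof in \cite{A24} has five parts:
\begin{itemize}
\item bounds uniform in $\theta$, from stochastic maximal regularity \cite{NVW12};
\item local existence and smoothing, from the theory of critical spaces \cite{AV22};
\item the scaling limit, which requires compactness, the limit of the corrector \cite[Theorem 5.1]{FL21} and weak-strong uniqueness for the limit equation;
\item global well-posedness of the limit equation for large viscosity;
\item a global result for small data, applied at a late time.
\end{itemize}
We use none of these results. We also never compare $u$ with the solution of a deterministic equation, and we do not use the energy balance.

Instead, we write \eqref{eq:HNS} in It\^o form and put the exact corrector $\LL$ into the semigroup $S(t)=e^{-t((-\Delta)^\g-\LL)}$. The argument rests on two observations, each proved by a few lines of Fourier series.

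Firstly, for \emph{every} normalized, radially symmetric $\theta$,
\begin{equation}
\label{eq:intro_coercive}
-\langle\LL v,v\rangle\geq\frac{\mu}{2}\,\|\nabla v\|_{L^2}^2\quad\text{ for divergence-free }v,
\end{equation}
see Lemma \ref{l:corrector}. The constant $\frac12$ is slightly below the value $\frac35$ of the scaling limit, but its size plays no role. By \eqref{eq:intro_coercive}, $S(t)$ decays like $e^{-\mu t}$. Hence the convolution of $S$ with the nonlinearity is small for large $\mu$, on any given ball of a subcritical space $H^r$.

Secondly, for $r\leq1$ the composition of $S(t)$ with the noise maps $H^r$ into \emph{itself}, with a norm that is square integrable in $t$ and small together with $\|\theta\|_{\ell^\infty}$, see Lemma \ref{l:noise}. The norm behaves roughly like $t^{-1/(2\g)}$ near zero, which is why we need $\g>1$.

Thus, after truncating the nonlinearity, the Duhamel map has a small Lipschitz constant on $L^q(\O\times\R_+;H^r)$. The same inequality, \eqref{eq:key} below, gives existence, uniqueness and the bound for the probability of blow-up. All singularities in time are strictly integrable, so Young's inequality can replace maximal regularity, also in the proof of the regularity assertions.

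Several ingredients are borrowed. The regime of large $\mu$ and small $\|\theta\|_{\ell^\infty}$, and the Fourier expression of the corrector, come from \cite{G20,FL21}. Making a stochastic convolution small by interpolating between an $\ell^2$- and an $\ell^\infty$-bound on $\theta$ is an idea of \cite{FGL24}, see also \cite{Luo}. The use of a subcritical cutoff together with the lower order of the noise is from \cite{A24}. To our knowledge, the new points are \eqref{eq:intro_coercive} and the closing of the estimates directly in $H^r$ on the whole half-line. Our method does not identify the scaling limit and does not reach $\g=1$.

\subsection{Overview}
\begin{itemize}
\item Section \ref{s:statement}: Setting and main result -- Theorem \ref{t:main}.
\item Section \ref{s:linear}: Estimates for the corrector, the noise and the convolutions.
\item Section \ref{s:cutoff}: The contraction argument for the HNSEs with cutoff, and regularity of the fixed point.
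\item Section \ref{s:proof}: Removal of the cutoff.
\end{itemize}

\subsection{Notation}
\label{ss:notation}
We work on a filtered probability space $(\O,\mathscr A,(\mathscr F_t)_{t\geq0},\P)$ satisfying the usual conditions. Constants $C$ may depend on $\g$, $p$ and the exponents in the statement at hand. They do not depend on $\mu$, $\theta$, $u_0$ or the parameters $\nu$ and $R$ introduced below.

Let $X$ be a Hilbert space, $I$ an interval, $q\in(1,\infty)$ and $\vartheta\in(0,1)$. The space $W^{\vartheta,q}(I;X)$ is normed by
$$
\|z\|_{L^q(I;X)}+\Big(\int_0^1h^{-\vartheta q}\,\|z(\cdot+h)-z\|_{L^q(I\cap(I-h);X)}^q\,\frac{\dd h}{h}\Big)^{1/q}.
$$
We let $H^{\vartheta,q}(I;X)\df[L^q(I;X),W^{1,q}(I;X)]_\vartheta$ (complex interpolation) and $H^{0,q}\df L^q$. We use the classical embeddings
\begin{align}
\label{eq:morrey}
W^{\vartheta,q}(I;X)&\embed C_{\rm b}^{\vartheta-1/q}(\overline I;X)&&\text{if }\vartheta>1/q,\\
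\label{eq:W_H}
W^{\vartheta',q}(I;X)&\embed H^{\vartheta,q}(I;X)&&\text{if }0\leq\vartheta<\vartheta'<1,
\end{align}
where $C^a_{\rm b}$ denotes the bounded $a$-H\"older functions. For the first one see \cite{Simon}. The second one compares real and complex interpolation, since $W^{\vartheta',q}=(L^q,W^{1,q})_{\vartheta',q}$, see \cite{BL,HNVW}. Finally, $C^{\vartheta_0,\vartheta_1}_{\loc}((0,\tau)\times\T^3)$ consists of the functions lying in $C^{\vartheta_0}(J;C(\T^3))\cap C(J;C^{\vartheta_1}(\T^3))$ for each compact interval $J\subset(0,\tau)$.

\section{Statement of the main result}
\label{s:statement}

\subsection{Helmholtz projection and function spaces}
\label{ss:spaces}
Let $e_k(x)=e^{2\pi\im k\cdot x}$. Denote by $\Pi_k$ the orthogonal projection of $\mathbb C^3$ onto $k^\perp=\{\xi:k\cdot\xi=0\}$, so that $\Pi_0=\mathrm{Id}$. The Helmholtz projection $\p$ is the multiplier with symbol $\Pi_k$. We write $\Hs^s$ and $\Bs^s_{2,p}$ for the divergence-free fields in $H^s(\T^3;\R^3)$ and $B^s_{2,p}(\T^3;\R^3)$, and $V^s$ and $\dot\Bs^s_{2,p}$ for their mean-zero subspaces. For any mean-zero field $v$, real or complex, we set
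$$
\|v\|_s^2\df\sum_{k\in\Z^3_0}|k|^{2s}|\wh v(k)|^2.
$$
This is our norm on $V^s$. Recall from \cite[Chapter 6]{BL} that $H^{s+\epsilon}\embed B^s_{2,p}\embed H^{s-\epsilon}$ for all $\epsilon>0$, and that, for $s_0\neq s_1$, $\vartheta\in(0,1)$ and $s=(1-\vartheta)s_0+\vartheta s_1$,
\begin{equation}
\label{eq:besov}
(V^{s_0},V^{s_1})_{\vartheta,p}=\dot\Bs^s_{2,p}=[\dot\Bs^{s_0}_{2,p},\dot\Bs^{s_1}_{2,p}]_\vartheta.
\end{equation}

\subsection{Structure of the noise}
\label{ss:noise}
We use the noise of \cite{FL21,A24}. Split $\Z^3_0$ into disjoint sets $\Z^3_+$ and $-\Z^3_+$. For $k\in\Z^3_+$, pick a real orthonormal basis $a_{k,1},a_{k,2}$ of $k^\perp$ and put $a_{-k,\alpha}=a_{k,\alpha}$. Given independent standard Brownian motions $(\beta^{k,\alpha})_{k,\alpha}$, define
$$
\sigma_{k,\alpha}\df a_{k,\alpha}e_k\ \ (k\in\Z^3_0),\qquad
W^{k,\alpha}\df\beta^{k,\alpha}+\im\beta^{-k,\alpha},\ \ W^{-k,\alpha}\df\overline{W^{k,\alpha}}\ \ (k\in\Z^3_+).
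$$
We call a real sequence $\theta$ \emph{admissible} if it has finite support, $\|\theta\|_{\ell^2}=1$, and $\theta_k$ depends only on $|k|$. For such $\theta$, the projected noise and its It\^o-Stratonovich corrector are
\begin{align*}
Gu&\df\Big(\sqrt{\tfrac{3\mu}{2}}\,\theta_k\,\p[(\sigma_{k,\alpha}\cdot\nabla)u]\Big)_{k,\alpha},\\
\LL u&\df\frac{3\mu}{2}\sum_{k,\alpha}\theta_k^2\,\p\big[(\sigma_{-k,\alpha}\cdot\nabla)\,\p[(\sigma_{k,\alpha}\cdot\nabla)u]\big].
\end{align*}
Below, $g=(g_{k,\alpha})_{k,\alpha}$ always denotes a finite family of mean-zero divergence-free fields with $g_{-k,\alpha}=\overline{g_{k,\alpha}}$, such as $Gu$. We set $\|g\|_s^2=\sum_{k,\alpha}\|g_{k,\alpha}\|_s^2$ and $\int g\,\dd W=\sum_{k,\alpha}\int g_{k,\alpha}\,\dd W^{k,\alpha}$. This integral is real. Written in terms of the $\beta^{k,\alpha}$, its integrand has Hilbert-Schmidt norm $\sqrt2\,\|g\|_s$. Thus, for $q\geq2$ and progressively measurable $g$, the Burkholder-Davis-Gundy inequality \cite[Chapter 4]{DPZ} reads
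\begin{equation}
\label{eq:BDG}
\E\Big\|\int_0^tg\,\dd W\Big\|_s^q\leq C\,\E\Big(\int_0^t\|g(t')\|_s^2\,\dd t'\Big)^{q/2}.
\end{equation}

\subsection{Global smooth solutions by transport noise}
\label{ss:main}
The notion of solution is that of \cite[Definition 2.1]{A24}.

\begin{definition}[Local and maximal $p$-solutions]
\label{def:solution}
Let $\tau$ be a stopping time and $u$ a progressively measurable process on $[0,\tau)\times\O$. The pair $(u,\tau)$ is a \emph{local $p$-solution} to \eqref{eq:HNS} if there are stopping times $\tau_n\uparrow\tau$ such that, a.s.\ for each $n$,
$$
u\in L^p(0,\tau_n;\Hs^\g),\qquad\nabla\cdot(u\otimes u)\in L^p(0,\tau_n;H^{-\g}),
$$
and the following identity holds in $\Hs^{-\g}$ for all $t\in[0,\tau_n]$:
$$
u(t)=u_0+\int_0^t\big(\LL u-(-\Delta)^\g u-\p[\nabla\cdot(u\otimes u)]\big)\,\dd t'+\int_0^t\one_{[0,\tau_n]}\,Gu\,\dd W.
$$
It is the \emph{unique maximal $p$-solution} if, in addition, every local $p$-solution $(u',\tau')$ satisfies $\tau'\leq\tau$ a.s.\ and $u'=u$ a.e.\ on $[0,\tau')\times\O$.
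\end{definition}

\begin{theorem}[Global smooth solutions by transport noise -- Quantitative form]
\label{t:main}
Let $\g>1$ and $\max\{2,\frac{4\g}{6\g-5}\}<p<\infty$. There exists $\delta=\delta(\g,p)>0$ with the following property. Let $\mu,N\geq1$, let $\theta$ be admissible, and assume that
$$
u_0\in\Bs^{\g(1-2/p)}_{2,p}\qquad\text{and}\qquad\|u_0\|_{B^{\g(1-2/p)}_{2,p}}\leq N.
$$
Then \eqref{eq:HNS} has a unique maximal $p$-solution $(u,\tau)$. Almost surely, $\tau>0$ and
\begin{align}
\label{eq:reg1}
u&\in H^{\vartheta,p}_{\loc}([0,\tau);H^{\g(1-2\vartheta)}(\T^3;\R^3))\ \text{ for all }\vartheta\in[0,\tfrac12),\\
\label{eq:reg2}
u&\in C([0,\tau);B^{\g(1-2/p)}_{2,p}(\T^3;\R^3)),\\
\label{eq:reg3}
u&\in C^{\vartheta_0,\vartheta_1}_{\loc}((0,\tau)\times\T^3;\R^3)\ \text{ for all }\vartheta_0\in[0,\tfrac12),\ \vartheta_1<\infty.
\end{align}
Moreover, for each $q\in(1/\delta,\infty)$ there exists $C=C(\g,p,q)$ such that
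\begin{equation}
\label{eq:probability}
\P(\tau<\infty)\leq C\big(N\mu^{-\delta}+\mu^{1/2}\|\theta\|_{\ell^\infty}^\delta\big)^q.
\end{equation}
In particular, for all $\varepsilon\in(0,1)$ and $N\geq1$ there exist $\mu>0$ and a finitely supported $\theta$ such that $\P(\tau=\infty)>1-\varepsilon$ for every $u_0$ as above.
\end{theorem}

The last assertion follows from \eqref{eq:probability} by taking first $\mu$ large and then $\theta$ constant on $\{0<|k|\leq n\}$ and zero elsewhere, with $n$ large. If $1<\g<\frac54$, then $\frac{4\g}{6\g-5}>2$, so Theorem \ref{t:main} contains \cite[Theorem 2.2]{A24}. It also implies Theorem \ref{t:intro}, as $\g(1-2/p)<1$ for $p$ close to its lower bound.

For the rest of the paper, $\mu\geq1$ and $\theta$ is admissible. The assumption on $p$ allows us to fix, in this order, numbers $r$, $\lambda$ and $\delta>0$ such that
\begin{equation}
\label{eq:parameters}
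\begin{gathered}
\max\{0,\tfrac52-2\g\}<r<\min\{1,\g(1-\tfrac2p)\},\qquad\tfrac52-r<\lambda<2\g,\\
\tfrac{\lambda}{2\g}+3\delta<1,\qquad\tfrac1{2\g}+3\delta<\tfrac12.
\end{gathered}
\end{equation}
We will solve the equation in $V^r$, where the nonlinearity loses $\lambda$ derivatives.

\section{Linear estimates}
\label{s:linear}

\subsection{The It\^o-Stratonovich corrector}
Both lemmas on the noise start from the identities
\begin{equation}
\label{eq:mode}
\p[(\sigma_{l,\alpha}\cdot\nabla)(\xi e_k)]=2\pi\im\,(a_{l,\alpha}\cdot k)\,(\Pi_{k+l}\xi)\,e_{k+l},\qquad\sum_\alpha(a_{l,\alpha}\cdot k)^2=|\Pi_lk|^2.
\end{equation}
Note that the first expression vanishes if $k=0$ or $k+l=0$. Hence $G$ and $\LL$ annihilate constants and take values in mean-zero fields.

\begin{lemma}[Coercivity of the corrector]
\label{l:corrector}
For each $k\in\Z^3_0$ there is a Hermitian operator $Q_k$ on $k^\perp$ such that $-\LL(\xi e_k)=(Q_k\xi)e_k$ for all $\xi\in k^\perp$, and
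$$
2\pi^2\mu|k|^2\leq Q_k\leq6\pi^2\mu|k|^2.
$$
\end{lemma}

\begin{proof}
We apply \eqref{eq:mode} twice and use $a_{-l,\alpha}\cdot(k+l)=a_{l,\alpha}\cdot k$. This gives
$$
Q_k=6\pi^2\mu\sum_l\theta_l^2\,|\Pi_lk|^2\,\Pi_k\Pi_{k+l}\Pi_k,\qquad
\langle Q_k\xi,\xi\rangle=6\pi^2\mu\sum_l\theta_l^2\,|\Pi_lk|^2\,|\Pi_{k+l}\xi|^2.
$$
The upper bound is now clear. For the lower bound, observe that $l\times k$ is orthogonal to $k+l$ and has length $|l|\,|\Pi_lk|$. Therefore
$$
|l\cdot(k\times\xi)|=|(l\times k)\cdot\xi|=|(l\times k)\cdot\Pi_{k+l}\xi|\leq|l|\,|\Pi_lk|\,|\Pi_{k+l}\xi|.
$$
The matrix $\sum_l\theta_l^2\,|l|^{-2}\,l\otimes l$ has trace one and is invariant under permutations and sign changes of the coordinates, so it equals $\frac13\mathrm{Id}$. Hence
$$
\langle Q_k\xi,\xi\rangle\geq6\pi^2\mu\sum_l\theta_l^2\,\frac{|l\cdot(k\times\xi)|^2}{|l|^2}=2\pi^2\mu\,|k\times\xi|^2=2\pi^2\mu\,|k|^2|\xi|^2.\qedhere
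$$
\end{proof}

On mean-zero divergence-free fields, and for $\nu\geq0$, define
$$
L\df(-\Delta)^\g-\LL,\qquad S(t)\df e^{-tL},\qquad S_\nu(t)\df e^{-\nu t}S(t).
$$
By Lemma \ref{l:corrector}, $L:V^{s+2\g}\to V^s$ is bounded. Its symbol is Hermitian, with eigenvalues at least $|k|^{2\g}+1+\mu$. Consequently, for $s\in\R$, $b\geq0$ and $t,h>0$,
\begin{align}
\label{eq:S1}
\|S_\nu(t)v\|_{s+b}&\leq C\,t^{-\frac b{2\g}}e^{-(1+\mu+\nu)t}\|v\|_s,\\
\label{eq:S2}
\|(S_\nu(h)-\mathrm{Id})S_\nu(t)v\|_s&\leq\min\{1,h/t\}\,\|v\|_s.
\end{align}
If $b=0$, then \eqref{eq:S1} holds with $C=1$. The bound \eqref{eq:S2} follows from $(1-e^{-hz})e^{-tz}\leq\min\{1,h/t\}$ for $z\geq0$.

\subsection{The transport term}

\begin{lemma}[Smallness of the noise]
\label{l:noise}
For all $v\in V^r$, $\nu\geq0$ and $t>0$,
$$
\|S_\nu(t)Gv\|_r\leq C\mu^{1/2}\|\theta\|_{\ell^\infty}^\delta\,t^{-\frac1{2\g}-\frac{3\delta}{4\g}}\,e^{-(1+\mu+\nu)t}\|v\|_r.
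$$
\end{lemma}

\begin{proof}
By \eqref{eq:mode} and Parseval's identity,
$$
\|S_\nu(t)Gv\|_r^2\leq6\pi^2\mu\,e^{-2(1+\mu+\nu)t}\sum_k|\wh v(k)|^2\sum_l\theta_l^2\,|\Pi_lk|^2\,|k+l|^{2r}e^{-2t|k+l|^{2\g}}.
$$
Since $\Pi_lk=\Pi_l(k+l)$ and $0<r<1$, we have $|\Pi_lk|\leq|k|^r|k+l|^{1-r}$. Thus the inner sum is at most $|k|^{2r}\Sigma$, where $\Sigma\df\sum_l\theta_l^2\,|k+l|^2e^{-2t|k+l|^{2\g}}$. Using either $\|\theta\|_{\ell^2}=1$ or $|\theta_l|\leq\|\theta\|_{\ell^\infty}$, we find
$$
\Sigma\leq\sup_{j\in\Z^3}|j|^2e^{-2t|j|^{2\g}}\leq Ct^{-\frac1\g},\qquad
\Sigma\leq\|\theta\|_{\ell^\infty}^2\sum_{j\in\Z^3}|j|^2e^{-2t|j|^{2\g}}\leq C\|\theta\|_{\ell^\infty}^2t^{-\frac5{2\g}}.
$$
The geometric mean of these bounds, with weights $1-\delta$ and $\delta$, gives the claim.
\end{proof}

\subsection{Deterministic and stochastic convolutions}
For progressively measurable $f$ and $g$, let
$$
(S_\nu*f)(t)\df\int_0^tS_\nu(t-t')f(t')\,\dd t',\qquad(S_\nu\diamond g)(t)\df\int_0^tS_\nu(t-t')g(t')\,\dd W_{t'}.
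$$
Each Fourier coefficient of these processes solves a finite-dimensional linear equation, and we always take its continuous version. In particular, up to any stopping time, the convolutions depend only on the values of $f$ and $g$ before that time. Also, up to any stopping time, variation of constants shows that
\begin{equation}
\label{eq:mild}
z=S(\cdot)z_0+S*f+S\diamond g\quad\Longleftrightarrow\quad\dd z+Lz\,\dd t=f\,\dd t+g\,\dd W,\ \ z(0)=z_0.
\end{equation}
We denote by $\cL^q_s$ the progressively measurable elements of $L^q(\O\times\R_+;V^s)$, also for families $g$, and we set $\cW^{\vartheta,q}_s\df L^q(\O;W^{\vartheta,q}(\R_+;V^s))$. If a convolution lies in $\cW^{\vartheta,q}_s$ with $\vartheta>1/q$, then by \eqref{eq:morrey} its paths are bounded and continuous in $V^s$. No further modification is needed, because its Fourier coefficients are continuous.

\begin{lemma}[Convolution estimate]
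\label{l:convolution}
Let $q\in[2,\infty)$, $s\in\R$, $a,\vartheta>0$ and $\phi\in L^q(\O\times\R_+)$.
\begin{enumerate}[{\rm(1)}]
\item If $a+\vartheta<1$ and $\|S_\nu(t)f(t')\|_s\leq t^{-a}e^{-t}\phi(t')$ for all $t>0$ and a.e.\ on $\O\times\R_+$, then $\|S_\nu*f\|_{\cW^{\vartheta,q}_s}\leq C\|\phi\|_{L^q(\O\times\R_+)}$.
\item If $a+\vartheta<\frac12$ and $g$ satisfies the same bound, then $\|S_\nu\diamond g\|_{\cW^{\vartheta,q}_s}\leq C\|\phi\|_{L^q(\O\times\R_+)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with (2). Let $(D(t))_{t\in\R}$ be Fourier multipliers that vanish for $t<-1$ and satisfy $\|D(t)g(t')\|_s\leq\kappa(t)\phi(t')$. We apply \eqref{eq:BDG} for each fixed $t$, and then Young's inequality for $\kappa^2*\phi^2$ in $L^{q/2}$:
\begin{equation}
\label{eq:young}
\begin{aligned}
\E\int_0^\infty\Big\|\int_0^\infty D(t-t')g(t')\,\dd W_{t'}\Big\|_s^q\,\dd t
&\leq C\,\E\int_0^\infty(\kappa^2*\phi^2)^{q/2}\,\dd t\\
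&\leq C\|\kappa\|_{L^2(\R)}^q\|\phi\|_{L^q(\O\times\R_+)}^q.
\end{aligned}
\end{equation}
Put $S_\nu(t)=0$ for $t<0$. The choice $D=S_\nu$ bounds $S_\nu\diamond g$ in $\cL^q_s$. Its increments of length $h\in(0,1)$ correspond to $D(t)=S_\nu(t+h)-S_\nu(t)$. For $t>0$ we have $D(t)=(S_\nu(h)-\mathrm{Id})S_\nu(\frac t2)S_\nu(\frac t2)$. So by \eqref{eq:S2} we may take $\kappa(t)=h^{-a}\kappa_1(t/h)$, where
$$
\kappa_1(t)=(1+t)^{-a}\one_{(-1,0)}(t)+\min\{1,2/t\}\,(t/2)^{-a}\one_{(0,\infty)}(t).
$$
As $\kappa_1\in L^2(\R)$, we get $\|\kappa\|_{L^2}=Ch^{1/2-a}$. Since $\frac12-a>\vartheta$, integration in $h$ proves (2).

For (1), Young's inequality gives the analogue of \eqref{eq:young} with $\|\kappa\|_{L^1}$ in place of $\|\kappa\|_{L^2}$. Here $\kappa_1\in L^1(\R)$ because $0<a<1$, so $\|\kappa\|_{L^1}=Ch^{1-a}$ and we conclude as before.
\end{proof}

\begin{corollary}[Smoothing]
\label{cor:smoothing}
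Let $q\in[2,\infty)$, $f\in\cL^q_{s-2\g}$ and $g\in\cL^q_{s-\g}$. Then $S*f+S\diamond g\in\cW^{\vartheta,q}_{s-b}$ for all $\vartheta\in(0,\frac12)$ and $b>2\g\vartheta$.
\end{corollary}

\begin{proof}
We may assume that $b<\g$. By \eqref{eq:S1}, Lemma \ref{l:convolution} applies to $f$ with $a=1-\frac b{2\g}$ and to $g$ with $a=\frac12-\frac b{2\g}$.
\end{proof}

\section{Global well-posedness and regularity of the HNSEs with cutoff}
\label{s:cutoff}
Let $u_0$ be as in Theorem \ref{t:main}, and set $m\df\int_{\T^3}u_0\,\dd x$ and $v_0\df u_0-m$. Since $r<\g(1-\frac2p)$, there is a constant $C_1\geq1$ such that
$$
|m|\leq M\quad\text{and}\quad\|v_0\|_r\leq M,\qquad\text{where }M\df C_1N.
$$
Solutions preserve the mean. In terms of $v=u-m$, the equation in Definition \ref{def:solution} reads
\begin{equation}
\label{eq:v}
\dd v+Lv\,\dd t=F(v)\,\dd t+Gv\,\dd W,\qquad F(v)\df-\p[\nabla\cdot(v\otimes v)]-(m\cdot\nabla)v.
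\end{equation}
For $R\geq M$, let $\pi_Rv\df\min\{1,R/\|v\|_r\}\,v$, with $\pi_R0=0$. This is the projection onto a closed ball of the Hilbert space $V^r$, and is therefore $1$-Lipschitz. With $F_R\df F\circ\pi_R$, the truncated problem is
\begin{equation}
\label{eq:cutoff}
v=S(\cdot)v_0+\Phi_R(v),\qquad\Phi_R(v)\df S*F_R(v)+S\diamond Gv.
\end{equation}

\subsection{The nonlinearity}
The following product estimate is standard. We include the short proof.

\begin{lemma}[Nonlinear estimate]
\label{l:product}
For all $s\geq r$ and $v,w\in V^s$,
$$
\|\nabla\cdot(v\otimes w)\|_{s-\lambda}\leq C\big(\|v\|_s\|w\|_r+\|v\|_r\|w\|_s\big).
$$
Consequently, for all $R\geq M$,
\begin{equation}
\label{eq:FR}
\|F_R(v)-F_R(w)\|_{r-\lambda}\leq CR\|v-w\|_r,\qquad\|F_R(v)\|_{s-\lambda}\leq CR\|v\|_s.
\end{equation}
\end{lemma}

\begin{proof}
Set $\rho=\lambda+r-1$, so that $\rho>\frac32>r$. The $k$-th Fourier coefficient of $\nabla\cdot(v\otimes w)$ is bounded by $2\pi|k|\sum_{j+l=k}|\wh v(j)||\wh w(l)|$. By symmetry, it suffices to treat the terms with $0<|l|\leq|j|$. For these, $|k|\leq2|j|$ and
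$$
|k|^{s-\lambda+1}=|k|^s\,|l|^r\cdot|k|^{r-\rho}|l|^{-r}\leq2^s|j|^s|l|^r\big(|k|^{-\rho}+|l|^{-\rho}\big).
$$
Let $x_j=|j|^s|\wh v(j)|$, $y_l=|l|^r|\wh w(l)|$ and $z_k=|k|^{-\rho}\one_{\{k\neq0\}}$, and note that $z\in\ell^2$. The contribution of these terms is at most a constant times
$$
\|z\,(x*y)\|_{\ell^2}+\|x*(zy)\|_{\ell^2}\leq\|z\|_{\ell^2}\|x*y\|_{\ell^\infty}+\|x\|_{\ell^2}\|zy\|_{\ell^1}\leq2\|z\|_{\ell^2}\|v\|_s\|w\|_r.
$$
The bounds \eqref{eq:FR} follow from bilinearity, $|m|\leq R$, $\lambda\geq1$ and $\|\pi_Rv\|_s\leq\|v\|_s$.
\end{proof}

\subsection{The contraction argument}
The next result is the core of the paper.

\begin{proposition}[Global well-posedness -- HNSEs with cutoff]
\label{prop:cutoff}
For each $R\geq M$, the problem \eqref{eq:cutoff} has an adapted solution $v^R$ with the following properties.
\begin{enumerate}[{\rm(1)}]
\item\label{it:moments} $v^R\in L^q(\O;C([0,T];V^r))$ for all $q,T<\infty$.
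\item\label{it:unique} Let $\zeta$ be a stopping time and $w$ a progressively measurable process. If $w$ satisfies $\|w\|_r\leq R$ and \eqref{eq:v} on $[0,\zeta)$, with $w(0)=v_0$, then $w=v^R$ on $[0,\zeta)$.
\item\label{it:exit} If $R=2M$, then for all $q\in(1/\delta,\infty)$,
$$
\P\big(\|v^R(t)\|_r\geq R\text{ for some }t\geq0\big)\leq C\big(N\mu^{-\delta}+\mu^{1/2}\|\theta\|_{\ell^\infty}^\delta\big)^q.
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $q\in(1/\delta,\infty)$. For $\nu\geq0$, let $\cX_\nu$ be the space of progressively measurable processes with finite norm $\|v\|_{\cX_\nu}\df\|e^{-\nu t}v\|_{\cL^q_r}$.

\smallskip
\emph{Step 1: There exists $C_0=C_0(\g,p,q)$ such that, for all $v,w\in\cX_\nu$, the process $z=\Phi_R(v)-\Phi_R(w)$ has continuous paths in $V^r$ and}
\begin{equation}
\label{eq:key}
\begin{gathered}
\|z\|_{\cX_\nu}+\Big\|\sup_{t\geq0}e^{-\nu t}\|z(t)\|_r\Big\|_{L^q(\O)}\leq\Lambda_\nu\|v-w\|_{\cX_\nu},\\
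\Lambda_\nu\df C_0\,(\mu+\nu)^{-\delta}\big(R+\mu^{1/2}\|\theta\|_{\ell^\infty}^\delta\big).
\end{gathered}
\end{equation}

We have $e^{-(\mu+\nu)t}\leq(\mu+\nu)^{-\delta}t^{-\delta}$. Therefore \eqref{eq:S1}, \eqref{eq:FR} and Lemma \ref{l:noise} give
\begin{align*}
\|S_\nu(t)(F_R(v)-F_R(w))\|_r&\leq C(\mu+\nu)^{-\delta}R\;t^{-a_1}e^{-t}\|v-w\|_r,\\
\|S_\nu(t)G(v-w)\|_r&\leq C(\mu+\nu)^{-\delta}\mu^{1/2}\|\theta\|_{\ell^\infty}^\delta\;t^{-a_2}e^{-t}\|v-w\|_r,
\end{align*}
with $a_1=\frac\lambda{2\g}+\delta$ and $a_2=\frac1{2\g}+\frac{3\delta}{4\g}+\delta$. By \eqref{eq:parameters}, $a_1+\delta<1$ and $a_2+\delta<\frac12$. Moreover,
$$
e^{-\nu t}z=S_\nu*\big[e^{-\nu t}(F_R(v)-F_R(w))\big]+S_\nu\diamond\big[e^{-\nu t}G(v-w)\big].
$$
So Lemma \ref{l:convolution} bounds $e^{-\nu t}z$ in $\cW^{\delta,q}_r$. As $\delta>1/q$, \eqref{eq:key} follows from \eqref{eq:morrey}.

\smallskip
\emph{Step 2: Proof of \eqref{it:moments} and \eqref{it:unique}.}
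Note that $\Phi_R(0)=0$ and $\|S(t)v_0\|_r\leq e^{-t}M$. Whenever $\Lambda_\nu\leq\frac12$, which is the case for large $\nu$, the map $v\mapsto S(\cdot)v_0+\Phi_R(v)$ is a contraction on $\cX_\nu$, and its fixed point satisfies
\begin{equation}
\label{eq:fixed_point}
\|v^R\|_{\cX_\nu}\leq2\|S(\cdot)v_0\|_{\cX_\nu}\leq2M.
\end{equation}
The Picard iterates starting from $0$ do not depend on $(q,\nu)$, hence neither does $v^R$. We take for $v^R$ the continuous version $S(\cdot)v_0+\Phi_R(v^R)$. Then \eqref{it:moments} follows from \eqref{eq:key}.

For \eqref{it:unique}, choose $\nu>0$ with $\Lambda_\nu\leq\frac12$, and extend $w$ by $v^R$ on $[\zeta,\infty)$. Then $w\in\cX_\nu$. On $[0,\zeta)$ we have $F(w)=F_R(w)$, and so \eqref{eq:mild} gives
$$
w-v^R=\one_{[0,\zeta)}\big(\Phi_R(w)-\Phi_R(v^R)\big).
$$
By \eqref{eq:key}, $\|w-v^R\|_{\cX_\nu}\leq\frac12\|w-v^R\|_{\cX_\nu}$. Thus $w=v^R$ a.e., and then for all times because the Fourier coefficients of both sides are continuous on $[0,\zeta)$.

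\smallskip
\emph{Step 3: Proof of \eqref{it:exit}.}
Let $R=2M$ and $\nu=0$. We show that the probability in question is at most $(2\Lambda_0)^q$. This is trivial if $\Lambda_0>\frac12$, so assume that $\Lambda_0\leq\frac12$. Since $\|S(t)v_0\|_r\leq M$, the event in \eqref{it:exit} forces $\sup_{t\geq0}\|\Phi_R(v^R)(t)\|_r\geq M$. By Chebyshev's inequality, \eqref{eq:key} with $w=0$, and \eqref{eq:fixed_point}, its probability is at most
$$
M^{-q}\big(\Lambda_0\|v^R\|_{\cX_0}\big)^q\leq(2\Lambda_0)^q.
$$
The claim follows from $R=2C_1N$ and $\mu\geq1$.
\end{proof}

\subsection{Regularity}
Here $\mu$, $\theta$ and $R$ are fixed, and no uniformity in these parameters is needed.

\begin{proposition}[Regularity -- HNSEs with cutoff]
\label{prop:regularity}
Let $R\geq M$. Almost surely, for all $0<t_1<T<\infty$, $\vartheta\in[0,\frac12)$ and $s\in\R$,
$$
v^R\in H^{\vartheta,p}(0,T;V^{\g(1-2\vartheta)})\cap C([0,T];\dot\Bs^{\g(1-2/p)}_{2,p})\cap C^\vartheta([t_1,T];V^s).
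$$
\end{proposition}

\begin{proof}
Write $v=v^R$. By monotonicity of the spaces, or by the strict inequality $\vartheta'>\vartheta$ in Step 2, it is enough to treat countably many values of the parameters.

\smallskip
\emph{Step 1: $S(\cdot)v_0$ belongs to the first two spaces.}
The semigroup $S$ is contractive on each $V^s$, hence bounded on $\dot\Bs^{\g(1-2/p)}_{2,p}$ by \eqref{eq:besov}. It is strongly continuous there because trigonometric polynomials are dense. This gives the second inclusion.

Next, if $y=y_0+y_1$, then $\|S(t)y\|_s\leq Ct^{-1}(\|y_0\|_{s-2\g}+t\|y_1\|_s)$ by \eqref{eq:S1}. So $\|S(t)y\|_s\leq Ct^{-1}K(t,y)$, where $K$ is the $K$-functional of the couple $(V^{s-2\g},V^s)$. The $L^p(\R_+)$-norm of $t^{-1}K(t,y)$ is the norm of $y$ in $(V^{s-2\g},V^s)_{1-1/p,p}$. Using \eqref{eq:besov} and $\partial_tS=-LS$, we see that $y\mapsto S(\cdot)y$ is bounded as a map
$$
\dot\Bs^{s-2\g/p}_{2,p}\to L^p(0,T;V^s)\qquad\text{and}\qquad\dot\Bs^{s+2\g-2\g/p}_{2,p}\to W^{1,p}(0,T;V^s).
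$$
Complex interpolation with parameter $\vartheta$ and $s=\g(1-2\vartheta)$ gives the first inclusion.

\smallskip
\emph{Step 2: Let $\eta\df\frac12\min\{2\g-\lambda,\g-1\}$. Suppose that $v\in L^q(\O\times(t_0,T);V^s)$ for some $t_0\in[0,T)$, $q\geq2$ and $s\geq r$. Then for each $\vartheta\in[0,\frac12)$ there exists $\vartheta'>\vartheta$ such that}
\begin{equation}
\label{eq:gain}
v-S(\cdot-t_0)v(t_0)\in L^q\big(\O;W^{\vartheta',q}(t_0,T;V^{s+\eta-2\g\vartheta})\big).
\end{equation}

On $[t_0,T]$ the process in \eqref{eq:gain} equals $S*f+S\diamond g$, with $f=\one_{(t_0,T)}F_R(v)$ and $g=\one_{(t_0,T)}Gv$. By \eqref{eq:FR}, $f\in\cL^q_{s-\lambda}\subseteq\cL^q_{s+2\eta-2\g}$. Since $G$ is a finite family of first order operators with smooth coefficients, $g\in\cL^q_{s-1}\subseteq\cL^q_{s+2\eta-\g}$. Now apply Corollary \ref{cor:smoothing} with $s+2\eta$ in place of $s$, with $b=\eta+2\g\vartheta$, and with any $\vartheta'\in(\vartheta,\frac12)$ such that $2\g\vartheta'<b$.

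\smallskip
\emph{Step 3: Regularity up to $t=0$.}
Take $t_0=0$ and $q=p$. By Proposition \ref{prop:cutoff}\eqref{it:moments}, $v\in L^p(\O\times(0,T);V^s)$ for $s=r$. Since $S(\cdot)v_0\in L^p(0,T;V^\g)$, Step 2 with $\vartheta=0$ improves $s$ to $\min\{s+\eta,\g\}$. After finitely many steps we reach $s=\g$.

For $s=\g$, \eqref{eq:gain} and \eqref{eq:W_H} give $v-S(\cdot)v_0\in H^{\vartheta,p}(0,T;V^{\g(1-2\vartheta)})$ a.s. The choice $\vartheta=1/p$ and \eqref{eq:morrey} show that $v-S(\cdot)v_0$ is continuous with values in $V^{\g(1-2/p)+\eta}\embed\dot\Bs^{\g(1-2/p)}_{2,p}$. Together with Step 1, this proves the first two inclusions.

\smallskip
\emph{Step 4: Smoothness for $t>0$.}
Let $q\geq2$ be arbitrary. For $t_1>t_0>0$ we have $v(t_0)\in L^q(\O;V^r)$. Hence, by \eqref{eq:S1},
$$
S(\cdot-t_0)v(t_0)\in L^q(\O;C^1([t_1,T];V^s))\quad\text{for all }s.
$$
By induction, Step 2 with $\vartheta=0$ shows that $v\in L^q(\O\times(t_1,T);V^{r+n\eta})$ for all $t_1>0$ and $n\geq0$. One more application of Step 2 and \eqref{eq:morrey} give $v\in C^{\vartheta-1/q}([t_1,T];V^s)$ a.s., for all $s$ and all $\vartheta\in(\frac1q,\frac12)$. As $q$ is arbitrary, the proof is complete.
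\end{proof}

\section{Global smooth solutions of the stochastic HNSEs}
\label{s:proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
For $n\geq1$, let $R_n=(n+1)M$, $v^n=v^{R_n}$ and
$$
\tau_n\df\inf\{t\geq0:\|v^n(t)\|_r\geq R_n\},\qquad\inf\varnothing\df\infty.
$$

\emph{Step 1: Existence, regularity and \eqref{eq:probability}.}
By continuity, $\tau_n>0$. On $[0,\tau_n)$ the cutoff is inactive, so $v^n$ solves \eqref{eq:v} there by \eqref{eq:mild}. Proposition \ref{prop:cutoff}\eqref{it:unique} yields $v^n=v^{n+1}$ on $[0,\tau_n)$. Hence $\tau_n\leq\tau_{n+1}$, with strict inequality if $\tau_n<\infty$, and we can define
$$
\tau\df\lim_{n\to\infty}\tau_n,\qquad u\df m+v^n\ \text{ on }[0,\tau_n).
$$
Each compact subset of $[0,\tau)$ lies in some $[0,\tau_n)$. Therefore \eqref{eq:reg1}--\eqref{eq:reg3} follow from Proposition \ref{prop:regularity} and the Sobolev embedding on $\T^3$. In particular, $u\in L^p(0,\tau_n\wedge n;\Hs^\g)$ a.s. On $[0,\tau_n)$, Lemma \ref{l:product} with $s=\g$ and $\lambda<2\g$ give
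$$
\|\nabla\cdot(u\otimes u)\|_{-\g}\leq CR_n\|v^n\|_\g.
$$
Thus $(u,\tau)$ is a local $p$-solution, with localizing sequence $(\tau_n\wedge n)_{n\geq1}$. Since $\tau\geq\tau_1$, the bound \eqref{eq:probability} follows from Proposition \ref{prop:cutoff}\eqref{it:exit}.

\smallskip
\emph{Step 2: Uniqueness and maximality.}
Let $(u',\tau')$ be a local $p$-solution with localizing sequence $(\tau'_j)_{j\geq1}$. We stop $\tau'_j$ further at time $j$ and when
$$
\int_0^t\big(\|u'\|_{H^\g}^p+\|\nabla\cdot(u'\otimes u')\|_{H^{-\g}}^p\big)\,\dd t'
$$
reaches $j$. The new stopping times still increase to $\tau'$. Let $\zeta$ be one of them. It suffices to show that $\zeta\leq\tau$ and $u'=u$ on $[0,\zeta)$.

Set $w=u'-m$. Then $f=\one_{[0,\zeta)}F(w)\in\cL^p_{-\g}$ and $g=\one_{[0,\zeta)}Gw\in\cL^p_0$. By \eqref{eq:mild}, $w$ coincides on $[0,\zeta)$ with
$$
z\df S(\cdot)v_0+S*f+S\diamond g.
$$
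Since $\g-r>2\g/p$, Corollary \ref{cor:smoothing} applies with $s=\g$, $b=\g-r$ and some $\vartheta>1/p$. Hence the paths of $z$ are bounded and continuous in $V^r$. Let
$$
\zeta_n\df\zeta\wedge\inf\{t\geq0:\|z(t)\|_r\geq R_n\}.
$$
By Proposition \ref{prop:cutoff}\eqref{it:unique}, $w=v^n$ on $[0,\zeta_n)$. In particular $\|v^n\|_r<R_n$ on this interval, so $\zeta_n\leq\tau_n$ and $u'=u$ on $[0,\zeta_n)$. Finally, a.s.\ we have $\zeta_n=\zeta$ for all large $n$, because $z$ is bounded.
\end{proof}

\begin{remark}[Choice of the intensity]
As in the proof in \cite{A24}, $\mu$ can be chosen independently of $\varepsilon$. Fix $q>1/\delta$ and $R=2M$. By \eqref{eq:S1} and \eqref{eq:FR}, the pathwise bound $\|S*F_R(v^R)\|_r\leq CR^2\mu^{-\delta}$ holds at all times. Choose $\mu$, depending only on $\g$, $p$, $q$ and $N$, so that this is at most $M/2$ and $C_0R\mu^{-\delta}\leq\frac14$. For small $\|\theta\|_{\ell^\infty}$ we then have $\Lambda_0\leq\frac12$. Step 3 of the proof of Proposition \ref{prop:cutoff}, applied to $S\diamond Gv^R$ alone, gives $\P(\tau<\infty)\leq C(\mu^{1/2}\|\theta\|_{\ell^\infty}^\delta)^q$.
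\end{remark}

\begin{thebibliography}{99}

\bibitem{A24}
A.~Agresti, \emph{Global smooth solutions by transport noise of 3D Navier-Stokes equations with small hyperviscosity}, arXiv preprint, first posted June 2024.

\bibitem{A26}
A.~Agresti, \emph{On the absence of blow-up in the 3D Navier-Stokes equations with transport noise}, arXiv:2607.15140, 2026.

\bibitem{ABL26}
A.~Agresti, F.~Butori and E.~Luongo, \emph{Global smooth solutions by high mode Lie-Transport noise for logarithmically hyperdissipative Navier-Stokes equations}, arXiv:2606.28575, 2026.

\bibitem{AV22}
A.~Agresti and M.~Veraar, \emph{Nonlinear parabolic stochastic evolution equations in critical spaces}, Part I, Nonlinearity \textbf{35} (2022); Part II, J. Evol. Equ. \textbf{22} (2022).

\bibitem{BL}
J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Springer, 1976.

\bibitem{DPZ}
G.~Da Prato and J.~Zabczyk, \emph{Stochastic equations in infinite dimensions}, 2nd ed., Cambridge University Press, 2014.

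\bibitem{FGL21}
F.~Flandoli, L.~Galeati and D.~Luo, \emph{Delayed blow-up by transport noise}, Comm. Partial Differential Equations \textbf{46} (2021), 1757--1788.

\bibitem{FGL24}
F.~Flandoli, L.~Galeati and D.~Luo, \emph{Quantitative convergence rates for scaling limit of SPDEs with transport noise}, J. Differential Equations \textbf{394} (2024), 237--277.

\bibitem{FL21}
F.~Flandoli and D.~Luo, \emph{High mode transport noise improves vorticity blow-up control in 3D Navier-Stokes equations}, Probab. Theory Related Fields \textbf{180} (2021), 309--363.

\bibitem{G20}
L.~Galeati, \emph{On the convergence of stochastic transport equations to a deterministic parabolic one}, Stoch. Partial Differ. Equ. Anal. Comput. \textbf{8} (2020), 833--868.

\bibitem{HNVW}
T.~Hyt\"onen, J.~van Neerven, M.~Veraar and L.~Weis, \emph{Analysis in Banach spaces. Vol.~I}, Springer, 2016.

\bibitem{JR26}
S.~Jiao and M.~Romito, \emph{Delayed blow-up in 3D fluids via pseudo-transport noise}, arXiv:2605.28194, 2026.

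\bibitem{Lions}
J.-L.~Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, 1969.

\bibitem{Luo}
D.~Luo, \emph{Enhanced dissipation for stochastic Navier-Stokes equations with transport noise}, arXiv:2111.12931, 2021.

\bibitem{NVW12}
J.~van Neerven, M.~Veraar and L.~Weis, \emph{Stochastic maximal $L^p$-regularity}, Ann. Probab. \textbf{40} (2012), 788--812.

\bibitem{Simon}
J.~Simon, \emph{Sobolev, Besov and Nikolskii fractional spaces: imbeddings and comparisons for vector valued spaces on an interval}, Ann. Mat. Pura Appl. \textbf{157} (1990), 117--148.

\end{thebibliography}

\end{document}
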